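# Wilson's Grassmannian and cyclic quiver varieties by taking residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranovsky, Ginzburg and Kuznetsov related the $\mu_m$-equivariant adelic Grassmannian of rank $r$ to projective modules, to sheaves on a noncommutative quadric, and to quiver varieties of the cyclic quiver. We give a short elementary proof of their theorem for all $m$ and $r$. The quiver data of a module are read off from polynomial parts and residues, and the inverse is an explicit formula. We also show that their de Rham correspondence needs a twist when the deformation parameter is not a scalar, and we supply it.

## 1. Introduction

### Previous results

For $m=r=1$, Wilson [W1] proved that the adelic Grassmannian is the union of the Calogero–Moser spaces, using Baker functions and the KP hierarchy. Cannings and Holland [CH] matched primary decomposable subspaces with ideals of the Weyl algebra, and Berest and Wilson [BW1] combined these two results.

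Baranovsky, Ginzburg and Kuznetsov [BGK] treated all $m$ and $r$. Theirs is the only proof I know in this generality. It develops cohomology for multigraded noncommutative algebras, proves Koszulity and Serre duality for a noncommutative quadric, constructs a Beilinson spectral sequence, and classifies framed sheaves by monads.

Other approaches cover special cases.

- For $m=r=1$, Berest and Wilson [BW2] extract the matrices in an elementary way from two different embeddings of an ideal. Bijectivity there rests on Wilson's theorem or on Van den Bergh's homological appendix.
- In rank one, Berest and Chalykh [BC] (for $m=1$) and Eshmatov [E] (for all $m$) replace projective geometry by existence and uniqueness theorems for $A_\infty$-envelopes or DG-models.
- For $m=1$, Ben-Zvi and Nevins [BN] treat every rank and every smooth curve by Koszul duality.
- Wilson's notes [W2] state the case $m=1$ in terms of Baker functions, without proof. They remark that no direct definition of the inverse map is known.

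### What is new

The main contribution is Section 3. A single residue map produces all four quiver matrices from one embedding of a module, for every $m$ and $r$, and bijectivity is checked directly. This replaces the cohomological machinery of [BGK], namely its Section 5 and both appendices. It also needs no second embedding, no envelopes and no integrable systems.

The second contribution is a correction. Theorem 2.6 of [BGK] says that the de Rham image of a fat module is primary decomposable. This can fail when the parameter $\tau$ is not a scalar; Section 7 gives a $2\times2$ counterexample. We keep the adelic Grassmannian of [BGK] and obtain the bijection for every generic $\tau$ by inserting a canonical twist. The twist is the identity for scalar $\tau$, in particular for $m=1$.

Several ideas are borrowed. Polynomial parts are used in [BW2]. The idea of placing a module inside a space where the commutation relation holds up to finite rank comes from [BC]. Formula (7) below is what the monad of [BGK] reduces to. Sections 4–6 use the same standard tools as [BGK]: Kashiwara's argument, localization and the Rees construction. No result of these papers is assumed.

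Numbered references to [BGK] are to the arXiv text.

## 2. Definitions and statement

All modules are right modules.

### The algebra

Let $\Gamma=\mu_m$, let $\epsilon$ be a primitive character, and let $\tau\in\mathbb C\Gamma$. The algebra of Crawley-Boevey and Holland [CBH] is
$$D=\mathbb C\langle x,y\rangle\#\Gamma\,/\,(yx-xy-\tau),\qquad \gamma x=\epsilon(\gamma)x\gamma,\quad \gamma y=\epsilon(\gamma)^{-1}y\gamma .$$
It is an Ore extension of $\mathbb C[x]\#\Gamma$, with basis $\gamma x^ay^b$. Let $D_{\rm fr}$ be its localization at the nonzero elements of $\mathbb C[x^m]$. The letter $p$ always denotes a monic element of $\mathbb C[x^m]$.

Let $e_i\in\mathbb C\Gamma$, for $i\in\mathbb Z/m$, be the idempotent of the character $\epsilon^i$. For a $\Gamma$-module $M$, the elements of $M_i=Me_i$ have *weight* $i$. Since $e_ix=xe_{i-1}$ and $e_iy=ye_{i+1}$, the element $x$ lowers weights by one and $y$ raises them by one.

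Write $\tau=\sum\tau_ie_i$. Then
$$y^bx=xy^b+\tau^{[b]}y^{b-1},\qquad \tau^{[b]}=\sum_i(\tau_i+\dots+\tau_{i+b-1})e_i. \tag{1}$$
Call $\tau$ *generic* if $\tau^{[b]}$ is invertible for every $b\ge1$. This says that $\tau$ lies on no root hyperplane, because the positive roots of the cyclic quiver are the sums of consecutive simple roots.

### Fat modules

Fix a $\Gamma$-module $W$ of dimension $r$. Put $H=W\otimes\mathbb C(x)$ and $H_+=W\otimes\mathbb C[x]$, and
$$F=W\otimes_\Gamma D_{\rm fr}=\bigoplus_{b\ge0}Hy^b,\qquad P=W\otimes_\Gamma D=\bigoplus_{b\ge 0}H_+y^b .$$
The *order* of an element of $F$ is its degree in $y$. Multiplying all coefficients by $p$ is a module automorphism of $F$.

A $D$-submodule $N\subset F$ is *fat* if $pP\subset N\subset p^{-1}P$ for some $p$. Let $\mathrm{Gr}^D$ be the set of fat submodules. Let $L_b(N)\subset H$ consist of the coefficients of $y^b$ in elements of $N$ of order at most $b$. These spaces increase with $b$, and
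$$\operatorname{Symb}N=\bigcup_b L_b(N).$$

Let $c:F\to F/Fy=H$ be the constant term. The de Rham image of $N$, and the module attached to a subspace $U\subset H$, are
$$\operatorname{DR}(N)=c(N),\qquad \operatorname{Diff}(U)=\{n\in F: c(nD)\subset U\}.$$

### The adelic Grassmannian

If $x$ acts locally finitely on $M$, write $M=\bigoplus_\mu M^\mu$ for the decomposition into generalized eigenspaces.

A $\Gamma$-stable subspace $U\subset H$ is *primary decomposable* if, for some $p$, we have $pH_+\subset U\subset p^{-1}H_+$ and $U/pH_+$ is the sum of its intersections with the spaces $(H/pH_+)^\mu$. The second condition does not depend on the choice of $p$. These subspaces form $\mathrm{Gr}^{\rm ad}$.

We now define the twist. For generic $\tau$, put $t=\frac1m\sum\tau_i\ne0$. Define $\kappa=\sum\kappa_ie_i$ by
$$\kappa_{i+1}-\kappa_i=\tau_i-t,\qquad \sum\kappa_i=0 .$$
Let $M$ be a $\mathbb C[x]\#\Gamma$-module on which $x$ is locally finite. For $\mu\ne0$, let $g_i$ act on $M^\mu$ by the Taylor series at $\mu$ of $(x/\mu)^{\kappa_i/t}$ with constant term $1$. Let $g_i$ be the identity on $M^0$.

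The $g_i$ commute with $\Gamma$, which rescales $x$ and $\mu$ by the same factor. Hence
$$\Theta=\sum_i g_ie_i$$
is invertible. It is natural in $M$, and it maps every $\mathbb C[x]\#\Gamma$-submodule onto itself. For $U\in\mathrm{Gr}^{\rm ad}$, define $U^\tau\subset H$ by
$$U^\tau/pH_+=(U/pH_+)\,\Theta .$$
By naturality this is independent of $p$, and $U\mapsto U^\tau$ is injective. If $\tau$ is a scalar, then $U^\tau=U$.

### Quiver varieties

A *datum* is a $\Gamma$-module $V$ with linear maps $X,Y:V\to V$, $I:W\to V$ and $J:V\to W$. We require that $X$ lower weights by one, $Y$ raise them by one, $I$ and $J$ preserve them, and
$$XY-YX+IJ=\tau|_V. \tag{2}$$
These four maps are written on the left of their arguments.

A datum is *stable* if $I(W)$ generates $V$ under $X$ and $Y$. The isomorphism classes of finite-dimensional stable data are the points of $\bigsqcup_V\mathfrak M^\tau(V,W)$, the disjoint union of the Nakajima varieties of the cyclic quiver.

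### The theorem

The set $\mathrm{Gr}^Q$ of trivialized sheaves on the quadric is recalled in Section 6. Put $G=\operatorname{Aut}_{D_{\rm fr}}(F)$.

**Theorem.** *Let $\tau$ be generic.*

**(a)** *There is a canonical bijection*
$$\{N\in\mathrm{Gr}^D:\operatorname{Symb}N=H_+\}\;\cong\;\bigsqcup_V\mathfrak M^\tau(V,W).$$

**(b)** *The map $U\mapsto\operatorname{Diff}(U^\tau)$ is a bijection $\mathrm{Gr}^{\rm ad}\to\mathrm{Gr}^D$, and $\operatorname{DR}(\operatorname{Diff}(U^\tau))=U^\tau$.*

**(c)** *Fat submodules are the same as finitely generated projective $D$-modules $N$ with an isomorphism $N\otimes_DD_{\rm fr}\cong F$. The $G$-orbits on $\mathrm{Gr}^D$ are the isomorphism classes of finitely generated projective modules of rank $r$. The map $\operatorname{DR}$ is $G$-equivariant, and $\operatorname{Symb}$ is equivariant for the subgroup $\operatorname{Aut}_{\mathbb C(x)\#\Gamma}(H)$.*

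**(d)** *Restriction to the affine plane is a bijection $\mathrm{Gr}^Q\to\mathrm{Gr}^D$. Under it, restriction to the line $y=\infty$ becomes $\operatorname{Symb}$.*

*In particular, with $\sigma(U)=\operatorname{Symb}\operatorname{Diff}(U^\tau)$,*
$$\bigsqcup_V\mathfrak M^\tau(V,W)\;\cong\;\sigma^{-1}(H_+)\subset\mathrm{Gr}^{\rm ad}.$$
*The point $U$ attached to a datum is given by*
$$U^\tau=\Big\{\sum_a w_ax^a-J(x-X)^{-1}v\;:\;w_a\in W,\ v\in V,\ \ Yv+\sum_aX^aIw_a=0\Big\}, \tag{3}$$
*where the sums are finite.*

This covers the five theorems of [BGK, §2], namely 2.4, 2.6, 2.10, 2.14 and 2.18, with the correction described above.

## 3. Fat modules and quiver data: proof of (a)

This section does not use genericity.

For $n\in F$, let $n_+\in P$ be obtained by taking the polynomial part of each coefficient. Let $\operatorname{res}n\in W[y]$ be obtained by taking the coefficient of $x^{-1}$ in each expansion at $x=\infty$. The first map preserves weights and the second lowers them by one. Functions vanishing at infinity form a $\Gamma$-stable subspace of $H$, so (1) gives
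$$(ny)_+=n_+y,\qquad \operatorname{res}(ny)=(\operatorname{res}n)\,y,\qquad (nx)_+=n_+x+\operatorname{res}n. \tag{4}$$

The plan is to transport the action of $x$ to the polynomial parts of elements of $N$, extend it to all of $P$, and pass to the quotient. The following lemma provides the extension.

**Lemma.** *Let $\rho:P\to W\otimes\mathbb C(y)$ be a $\mathbb C[y]$-linear map that lowers weights by one. Suppose that $\rho u$ vanishes at $y=\infty$ for all $u\in H_+$. Expand*
$$\rho u=[\rho u]-(\tilde Ju)\,y^{-1}+O(y^{-2}),\qquad [\rho u]\in W[y].$$
*Put $\tilde Xu=ux+[\rho u]$ and $\tilde Yu=uy$, and let $\tilde I:W\to P$ be the inclusion. Then $(P,\tilde X,\tilde Y,\tilde I,\tilde J)$ is a stable datum, and $wx^ay^b=\tilde Y^b\tilde X^a\tilde Iw$.*

*Proof.* The four maps have the required weights, and
$$(\tilde X\tilde Y-\tilde Y\tilde X)u=u(yx-xy)+[(\rho u)y]-[\rho u]\,y=u\tau-\tilde Ju .$$
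On $H_+$ we have $\tilde Xu=ux$. This gives the last formula, and hence stability. ∎

### Step 1. The datum of a module

Let $N$ be fat with $\operatorname{Symb}N=H_+$. The leading coefficient of each nonzero $n\in N$ is a polynomial. So $n_+$ has the same leading term as $n$, and $\operatorname{res}n$ has smaller order than $n$.

Thus $n\mapsto n_+$ maps $N$ bijectively onto a $\Gamma$-stable $\mathbb C[y]$-submodule $N_+\subset P$, and
$$\dim P/N_+=\sum_b\dim H_+/L_b(N).$$
This sum is finite, because the $L_b(N)$ contain $pH_+$ and increase to $H_+$.

The $\mathbb C[y]$-linear map $n_+\mapsto\operatorname{res}n$ therefore extends uniquely to a $\mathbb C[y]$-linear map
$$\rho:P\to W\otimes\mathbb C(y).$$
Explicitly, choose $0\ne h\in\mathbb C[y^m]$ with $Ph\subset N_+$, and put $\rho u=\rho(uh)/h$. For $u\in H_+$ the numerator has degree less than $\deg h$. So the Lemma applies.

By (4), for $n\in N$,
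$$\tilde Xn_+=(nx)_+,\qquad \tilde Yn_+=(ny)_+,\qquad \tilde Jn_+=0. \tag{5}$$
Hence the datum of the Lemma descends to a finite-dimensional stable datum on
$$\mathcal V(N)=P/N_+ .$$

### Step 2. The datum determines the module

Let $X,Y,I,J$ be the maps of $\mathcal V(N)$, and let $q:P\to\mathcal V(N)$ be the quotient map. By the Lemma,
$$q(wx^ay^b)=Y^bX^aIw. \tag{6}$$
For $u\in H_+$, the coefficient of $y^{-b-1}$ in $\rho u$ is $-\tilde J(uy^b)=-JY^bq(u)$. So the isomorphism class of the datum determines both $N_+=\ker q$ and $\rho$. It therefore determines $\tilde X$.

Given $u\in N_+$, the element $n\in N$ with $n_+=u$ satisfies
$$(nx^k)_+=\tilde X^ku\qquad\text{for all }k\ge0,$$
by (5). These equations have only one solution in $F$. Indeed, a nonzero difference of two solutions would have a leading coefficient $f\ne0$ with $(fx^k)_+=0$ for all $k$, which is impossible. So the datum determines $N$.

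### Step 3. Every datum occurs

Let $(V,X,Y,I,J)$ be a finite-dimensional stable datum. Maps defined on $V$, including $\tau|_V$, act on $V[y]$ coefficientwise. Define
$$\operatorname{ev}:P\to V[y],\qquad \operatorname{ev}(wx^ay^b)=(X^aIw)\,y^b,$$
and put
$$N=\big\{\,u-J(x-X)^{-1}v\;:\;u\in P,\ v\in V[y],\ \ (y-Y)v=\operatorname{ev}(u)\,\big\}. \tag{7}$$

*The space $N$ is a submodule.* It is clearly stable under $y$. It is stable under $\Gamma$, because $\operatorname{ev}$ preserves weights while $y-Y$ and $J(x-X)^{-1}$ both raise them by one.

To treat $x$, define operators $\delta,\delta'$ on $V[y]$ as follows, for $v\in V_i$:
$$\delta(vy^b)=(\tau_i+\dots+\tau_{i+b-1})\,vy^{b-1},\qquad \delta'(vy^b)=(\tau_{i+1}+\dots+\tau_{i+b})\,vy^{b-1}.$$
For $m=1$ both are $\tau\,d/dy$. We have $\delta Y=Y\delta'$ and $\delta y-y\delta'=\tau|_V$. So (2) becomes
$$(y-Y)(X+\delta')=(X+\delta)(y-Y)-IJ. \tag{8}$$
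Formula (1) gives $\operatorname{ev}(ux)=(X+\delta)\operatorname{ev}(u)$. Together with $x(x-X)^{-1}=1+(x-X)^{-1}X$, it also gives
$$\big(u-J(x-X)^{-1}v\big)\,x=(ux-Jv)-J(x-X)^{-1}(X+\delta')v .$$
By (8), the pair $\big(ux-Jv,\ (X+\delta')v\big)$ again satisfies the condition in (7).

*The module $N$ is fat.* Choose $p$ with $p(X)=0$. Then $N\subset p^{-1}P$. Taking $v=0$ shows that $pP\subset N$.

*Its symbol is $H_+$.* In (7), a nonzero $v$ has smaller degree in $y$ than $u$. So all leading coefficients lie in $H_+$.

Define $q:P\to V$ by (6). Then $q(u)$ is the remainder of $\operatorname{ev}(u)$ on division by $y-Y$, and hence $N_+=\ker q$. This kernel contains $f\chi(y)$ for every $f\in H_+$, where $\chi$ is the characteristic polynomial of $Y$. Thus $\operatorname{Symb}N=H_+$.

*Its datum is $V$.* The residue of the element in (7) is $-Jv$. Therefore
$$\rho=-J(y-Y)^{-1}\operatorname{ev},\qquad\text{and so}\qquad \tilde J=Jq .$$
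Also $q$ preserves weights, $q\tilde I=I$, and $q\tilde Y=Yq$.

The map $\Delta=q\tilde X-Xq$ vanishes on $H_+$. Equation (2), applied on $P$ and on $V$, gives
$$\Delta\tilde Y=q(\tilde Y\tilde X+\tau-\tilde I\tilde J)-(YX+\tau-IJ)\,q=Y\Delta .$$
Hence $\Delta=0$, and $q$ is a morphism of data. It is onto by stability, so $\mathcal V(N)\cong V$. This proves (a). ∎

Finally, $c(N)$ is the right side of (3). One inclusion follows by taking constant terms in (7). For the other, let $f\in H_+$ and $v_0\in V$ satisfy $Yv_0+\operatorname{ev}(f)=0$. Choose $u'\in P$ with $q(u')=v_0$, and write $\operatorname{ev}(u')=v_0+(y-Y)v'$. Then the pair $(f+u'y,\ v_0+v'y)$ satisfies the condition in (7) and has constant terms $(f,v_0)$. So (3) will follow from (b).

## 4. Fat modules and subspaces: proof of (b)

Fix $p$, and put
$$A=p^{-1}H_+/pH_+,\qquad T=p^{-1}P/pP=\bigoplus_bAy^b .$$
We classify the submodules $S\subset T$. In this section, products of operators act on the right, as elements of $D$ do.

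### Separating the eigenvalues

By (1), $x$ preserves the order filtration of $T$ and acts on each graded piece as it does on $A$. So $x$ is locally finite.

The spaces $A^0$ and $A'=\bigoplus_{\mu\ne0}A^\mu$ are $\Gamma$-stable. Hence $T$ is the direct sum of the submodules $T^0=\bigoplus A^0y^b$ and $T'=\bigoplus A'y^b$, and $x$ is invertible on $T'$. Define
$$d=y\ \text{ on }T^0,\qquad d=y-x^{-1}\kappa\ \text{ on }T'.$$
The operator $d$ raises weights by one. On $T'$,
$$dx-xd=\tau-(x^{-1}\kappa x-\kappa)=t .$$
It follows that $d$ preserves every $T^\mu$.

The difference $y-d$ preserves every subspace that is stable under $x$ and $\Gamma$. So the submodules of $T$ are the subspaces stable under $x$, $\Gamma$ and $d$. For the same reason $y-d$ does not raise order, so $T=\bigoplus_bAd^b$.

Let $c':T\to A$ be the projection along $Td$. It commutes with $\Gamma$ and maps $T^\mu$ onto $A^\mu$.

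### Kashiwara's argument

Let $K^\mu$ be the kernel of $x-\mu$ on $T$, and let $K=\bigoplus K^\mu$. For $u\in K^\mu$ and $b\ge1$,
$$ud^b(x-\mu)=u\theta_bd^{b-1},\qquad \theta_b=\begin{cases}bt&\text{if }\mu\ne0,\\ \tau^{[b]}&\text{if }\mu=0.\end{cases} \tag{9}$$
Let $S$ be a submodule. By genericity, each $\theta_b$ acts invertibly on $S\cap K^\mu$. So
$$u\mapsto ud^b(x-\mu)^b=u\theta_b\cdots\theta_1$$
is a bijection of $S\cap K^\mu$.

Consequently, if $s\in S$ is killed by $(x-\mu)^{b+1}$, there is a unique $u\in S\cap K^\mu$ such that $s-ud^b$ is killed by $(x-\mu)^b$. Induction on $b$ gives
$$S=\bigoplus_b(S\cap K)\,d^b. \tag{10}$$
Conversely, if $K_1\subset K$ is stable under $x$ and $\Gamma$, then (9) shows that $\bigoplus K_1d^b$ is a submodule. Thus $S\mapsto S\cap K$ is a bijection from the submodules of $T$ to the subspaces of $K$ stable under $x$ and $\Gamma$. A subspace of $K$ is $x$-stable exactly when it is the sum of its intersections with the $K^\mu$.

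Taking $S=T$ in (10) gives $T=K\oplus Td$. So $c':K\to A$ is a $\Gamma$-isomorphism carrying $K^\mu$ to $A^\mu$. Moreover $c'(S)=c'(S\cap K)$. Therefore $S\mapsto c'(S)$ is a bijection onto the subspaces $U/pH_+\subset A$ with $U$ primary decomposable.

### Comparing $c'$ with $c$

On $T'$, the derivative of the series $g_i$ is $g_i'=\kappa_ig_i/(tx)$. Hence
$$dg_ie_i=(g_id+tg_i')\,e_i=g_i(d+\kappa_ix^{-1})\,e_i=g_iye_i=g_ie_{i-1}y .$$
On $T^0$ we have $\Theta=1$ and $d=y$. So $Td\,\Theta\subset Ty$. Since also $A\Theta=A$, we get $c(s\Theta)=c'(s)\Theta$ for all $s\in T$. As $S\Theta=S$,
$$c(S)=c'(S)\,\Theta .$$

Letting $p$ vary, we conclude that $\operatorname{DR}$ is a bijection from $\mathrm{Gr}^D$ onto $\{U^\tau:U\in\mathrm{Gr}^{\rm ad}\}$.

Its inverse is $\operatorname{Diff}$. Clearly $N\subset\operatorname{Diff}(c(N))$. If $n\in\operatorname{Diff}(c(N))$, then $N+nD$ is fat and has the same constant terms as $N$. By injectivity it equals $N$. This proves (b). ∎

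## 5. Projective modules: proof of (c)

Let $N$ be fat, and put $S=N/pP\subset T$. The space $K\cong A$ is finite-dimensional, so $N$ is finitely generated by (10).

Choose an $x$-linear projection $K\to S\cap K$ and average it over $\Gamma$. Its kernel is stable under $x$ and $\Gamma$, so by (10) it generates a complement to $S$ in $T$. Thus $p^{-1}P/N=T/S$ is a direct summand of $T=p^{-1}P/pP$, and has projective dimension at most one. Hence $N$ is projective. Clearly $N\otimes_DD_{\rm fr}=F$.

The same splitting, for all sufficiently divisible $p$, shows that $y$ is injective on $F/N$. So $c(N)=N/Ny$, which is the tensor-product form of $\operatorname{DR}(N)$ used in [BGK].

Conversely, let $N$ be finitely generated and projective, with an isomorphism $N\otimes_DD_{\rm fr}\cong F$. Then $N$ embeds in $F$. Clearing the denominators of its generators gives $N\subset p^{-1}P$. Every element of $F$ is carried into $N$ by right multiplication by some nonzero element of $\mathbb C[x^m]$. So, after enlarging $p$, we have $Wp\subset N$, that is, $pP\subset N$. Thus $N$ is fat.

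It remains to see when such an isomorphism exists. The elements $x^ie_0x^{-j}$, for $0\le i,j<m$, are a full set of matrix units in $D_{\rm fr}$. So $D_{\rm fr}$ is a matrix algebra over $e_0D_{\rm fr}e_0$. The latter is the Ore extension of the field $\mathbb C(x^m)$ by the element $xy$, with $[xy,x^m]=mt\,x^m$. It is therefore a principal ideal domain.

It follows that every finitely generated projective $D_{\rm fr}$-module is isomorphic to $(e_0D_{\rm fr})^k$ for a unique $k$. For $N\otimes_DD_{\rm fr}$, this number is the *rank* of $N$. Rank is additive and takes the value $\dim W'$ on $W'\otimes_\Gamma D$, so it is the number $\dim[N]$ of [BGK].

Hence $N\otimes_DD_{\rm fr}\cong F$ exactly when $N$ has rank $r$. Any two such isomorphisms differ by an element of $G$.

Finally, $G$ acts on $H=F/Fy$, and $c$ is equivariant by definition. The subgroup $\operatorname{Aut}_{\mathbb C(x)\#\Gamma}(H)$ acts on $F$ coefficientwise, so it commutes with $\operatorname{Symb}$. ∎

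## 6. Sheaves on the quadric: proof of (d)

The bigraded algebra $Q$ is obtained by adjoining central variables $z_1,z_2$ and replacing the relation of $D$ by $yx-xy=\tau z_1z_2$. Here $x,z_1$ have degree $(1,0)$, and $y,z_2$ have degree $(0,1)$.

Setting $z_1=z_2=1$ identifies $Q_{k,l}$ with the span of the $\gamma x^ay^b$ with $a\le k$ and $b\le l$. The algebra $Q$ is noetherian, because filtering by degree in $y$ gives the associated graded algebra $\mathbb C[x,y,z_1,z_2]\#\Gamma$.

Coherent sheaves on the quadric are finitely generated bigraded $Q$-modules, modulo those that vanish for $k,l\gg0$. In particular, a subsheaf is a bigraded submodule, considered up to agreement for $k,l\gg0$.

Let $F_{k,l}\subset F$ consist of the elements of order at most $l$ whose coefficients are $O(x^k)$ at infinity. For a fat module $N$, put
$$R(N)=\bigoplus_{k,l}\,(N\cap F_{k,l}),$$
with $z_1,z_2$ acting by inclusions. Then $R(p^{\mp1}P)$ is the sheaf $W\otimes_\Gamma\mathcal O(\pm\deg p,0)$. The inclusion $R(pP)\subset R(p^{-1}P)$ is multiplication by the homogenization of $p^2$.

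In these terms, a sheaf trivialized near the line $z_1=0$ [BGK, Definition 4.5] is a subsheaf
$$R(pP)\subset E\subset R(p^{-1}P)$$
whose restriction to that line is $W\otimes_\Gamma\mathcal O$. Equivalence of trivializations means enlarging $p$. The set $\mathrm{Gr}^Q$ consists of those $E$ for which $z_2$ is injective on the sheaf $R(p^{-1}P)/E$, that is,
$$E_{k,l+1}\cap F_{k,l}=E_{k,l}\qquad(k,l\gg0). \tag{11}$$
In [BGK] this condition is left implicit in the definition of the Grassmannian and imposed in the proof, through Definition 4.1. It is necessary: for $m=r=1$, the distinct sheaves $Q$ and $xQ+z_2Q$ have the same restriction to the affine plane.

The restriction of $E$ to the affine plane is the fat module $\bigcup E_{k,l}$. We show that $R$ is inverse to restriction.

Let $N$ be fat. The module $R(N)$ is finitely generated because $Q$ is noetherian. It satisfies (11) and restricts to $N$. For $k\ge\deg p$, division by $p$ gives $F_{k,l}=F_{k-1,l}+R(pP)_{k,l}$. Hence
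$$R(N)_{k,l}/R(N)_{k-1,l}=F_{k,l}/F_{k-1,l}.$$
So $R(N)$ has the same restriction to $z_1=0$ as $R(P)=W\otimes_\Gamma\mathcal O$. Thus $R(N)\in\mathrm{Gr}^Q$.

Conversely, let $E\in\mathrm{Gr}^Q$ and $N=\bigcup E_{k,l}$. The spaces $pP+\bigcup_lE_{k,l}$ form an increasing chain of $\mathbb C[y]$-modules with union $N$. Since $T$ is finitely generated over $\mathbb C[y]$, they equal $N$ for $k\gg0$.

Now take $k,l\gg0$ and $n\in N\cap F_{k,l}$. Write $n=a+e$ with $a\in pP$, $e\in E_{k,l'}$ and $l'\ge l$. Then $a\in pP\cap F_{k,l'}\subset E_{k,l'}$. By (11),
$$n\in E_{k,l'}\cap F_{k,l}=E_{k,l}.$$
Therefore $E=R(N)$ as a subsheaf.

The restriction of $R(N)$ to the line $z_2=0$, which is $y=\infty$, has components $R(N)_{k,l}/R(N)_{k,l-1}$. Taking the coefficient of $y^l$ embeds these in $H$. Their union over $k$ is $L_l(N)$, which equals $\operatorname{Symb}N$ for $l\gg0$. This union is the lattice of sections of the restricted sheaf over the affine $x$-line. This proves (d) and completes the proof of the Theorem. ∎

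## 7. Comparison with the earlier constructions

Nothing in this section is needed for the proof.

### The bijection in (a) is that of [BGK]

Restrict the monad and its trivialization in [BGK, §5] to the affine plane. The resulting fat module consists of the elements $u_3+J(x-X)^{-1}u_1$ such that
$$(y-Y)u_1+(X-x)u_2+Iu_3=0 .$$
Here $u_3\in P$, the elements $u_1,u_2$ lie in character twists of $V\otimes_\Gamma D$, and $x,y$ act by left multiplication.

The triples $\big((X-x)s,\ (Y-y)s,\ Js\big)$ solve this equation and contribute zero. Subtracting one of them, we may assume that $u_1=-v$ with $v\in V[y]$. The remainder of $Iu_3$ modulo $x-X$ is $\operatorname{ev}(u_3)$. So $u_2$ exists exactly when $(y-Y)v=\operatorname{ev}(u_3)$. This is (7).

### The twist cannot be omitted

Let $\Gamma=\{1,s\}$, let $W$ be the trivial one-dimensional module, and let $\tau=1+2s$. The eigenvalues of $\tau^{[b]}$ are $b$ for even $b$ and $b\pm2$ for odd $b$. So $\tau$ is generic.

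On $V=\mathbb C^2$ take
$$s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Y=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad I=\begin{pmatrix}1\\1\end{pmatrix},\quad J=\begin{pmatrix}1&1\end{pmatrix}.$$
Then $XY-YX=s$ and $IJ=1+s$, and the vectors $I,XI$ span $V$. So this is a stable datum. By Section 3, its fat module $N$ has
$$\operatorname{DR}(N)=\Big\{f-\frac{v_1}{x-1}-\frac{v_2}{x+1}\;:\;f\in\mathbb C[x],\ \ f(1)=-\frac{v_2}2,\ \ f(-1)=\frac{v_1}2\Big\}.$$
For every function in this space, the constant Laurent coefficient at $1$ equals the residue at $-1$. Both are $-v_2$.

Take such a function with $v_2\neq0$. Modulo any admissible $p$, its primary component at $-1$ has nonzero residue at $-1$ and vanishes at $1$. That component is therefore not in the space. So $\operatorname{DR}(N)$ is not primary decomposable, and [BGK, Theorem 2.6] fails without the twist.

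### Wilson's theorem

Let $m=1$, so that $d=y$ and $U^\tau=U$. Let $N=\operatorname{Diff}(U)$ and $S=N/pP$. By (10), the $\mathbb C[y]$-rank of $S^\mu$ is the dimension of the $\mu$-component of $U/pH_+$.

The rank of a submodule of $A^\mu[y]$ is also the dimension of its space of leading coefficients. For $S^\mu$, that space is $(\operatorname{Symb}N/pH_+)^\mu$. So $U$ and $\sigma(U)$ have the same index at every point.

When $r=1$, a fractional ideal is determined by these indices. Thus $\sigma^{-1}(H_+)$ consists of the primary decomposable subspaces of index zero at every point. This is Wilson's Grassmannian, and the Theorem gives its decomposition into Calogero–Moser spaces.
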